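\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\newcommand\up{{\uparrow}}
\newcommand\adm{\sqsubseteq}
\newcommand\clo{\trianglelefteq}
\newcommand\seq{\subseteq}
\newcommand\CC{\mathcal C}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Lattices of definable equivalence relations]{Finite lattices as lattices of definable equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The definable equivalence relations of an $\omega$-categorical structure form a finite lattice. We prove that every finite lattice arises in this way, and is in fact the lattice of block systems of a transitive oligomorphic permutation group. This answers a question of Braunfeld.

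We also prove that the finite lattice representation problem has a positive solution for each fixed number of variables. For every $k$, every finite lattice is isomorphic to a lattice of equivalence relations on a finite set from which no further equivalence relation can be defined by an existential positive formula with $k$ variables.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Gr\"atzer and Schmidt \cite{GS} proved that every algebraic lattice is the congruence lattice of an algebra. T\r{u}ma \cite{Tu} later showed that the algebra can be a set with a transitive group action. Both constructions use infinite sets, even when the lattice is finite. Pudl\'ak and T\r{u}ma \cite{PT} embedded every finite lattice into the lattice of equivalence relations on a finite set, but their theorem does not prevent other equivalence relations from being definable from those in the image. The finite lattice representation problem asks whether every finite lattice is the congruence lattice of a finite algebra. P\'alfy and Pudl\'ak \cite{PP} showed that it is equivalent to the same problem for finite transitive permutation groups, and a negative solution has recently been announced \cite{OA}.

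Between finite and arbitrary permutation groups lie the \emph{oligomorphic} groups, which have finitely many orbits on $n$-tuples for every $n$. A countable structure is $\omega$-categorical just in case its automorphism group is oligomorphic. Its equivalence relations that are definable without parameters are then the invariant ones, and they form a finite lattice. Braunfeld \cite{Br1} realized every finite distributive lattice in this way, by a structure that is homogeneous in the language of its equivalence relations. He also showed that this kind of homogeneity forces distributivity when every inclusion between the relations has infinite index. In \cite[Question~4.6]{Br2} he asked which finite lattices are realized by homogeneous structures, and which by $\omega$-categorical ones.

Our main purpose is to show that every finite lattice is realized by an $\omega$-categorical structure (Theorem~\ref{T:main}). The structure consists of the equivalence relations alone, its automorphism group is transitive, and all the indices are infinite. Naming the orbits on tuples makes it homogeneous in the sense of \cite{Br2}, where the definition places no restriction on the language. We do not decide what happens if homogeneity in a finite relational language is required.

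The proof follows the plan of Hrushovski's $\omega$-categorical constructions, in which a predimension controls the growth of finite structures under free amalgamation (see Evans \cite{Ev}). The usual predimensions are flat in the sense of \cite{Hr}, and this excludes even the subspace lattice of the Fano plane. We therefore compare the values of the predimension only on certain \emph{admissible} substructures. The main work is to prove that the predimension is submodular on these, although they are not closed under unions.

The theorem has a consequence for finite sets. A lattice of equivalence relations on a finite set is the congruence lattice of an algebra on that set exactly when it contains every equivalence relation that is definable from it by a primitive positive formula. Alm and Snow \cite{AS} proposed using first-order formulas with three variables instead, that is, the operations of relation algebras, and they represented the lattices $M_n$ of height two in this sense. We prove that for each fixed $k$, every finite lattice has a representation on a finite set that is closed under existential positive definitions with $k$ variables (Theorem~\ref{T:finite}). This strengthens the theorem of Pudl\'ak and T\r{u}ma, and it solves the problem of Alm and Snow with complementation omitted. With complementation included, we obtain a finite relation algebra on an infinite set (Corollary~\ref{C:ra}); their problem asks for a finite set, and is not settled here.

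The main theorem uses only the sunflower lemma and elementary facts about projective modules and oligomorphic groups, for which the reader may consult \cite{ASS} and \cite{Ca}. The last section also uses clique trees of chordal graphs and a theorem of Otto on finite coverings of graphs. Both are stated there.

\section{Complexes}\label{S:complexes}

Fix a finite lattice $L$, with least element $0$ and greatest element $1$, and put $\ell=|L|$. The one-element lattice is represented on a one-element set, so assume that $\ell\ge2$. It is convenient to treat equivalence classes as elements in their own right. For an element $b$ of a partially ordered set, write $\up b=\{c:c\ge b\}$.

\begin{df}
A \emph{complex} is a non-empty join-semilattice $B$ with a map $t\colon B\to L$ such that, for every $b$ in $B$, the restriction of $t$ to $\up b$ is an order isomorphism onto $\up t(b)$. We call $t(b)$ the \emph{type} of $b$. The sets $\up b$ are the \emph{cells} of $B$, and the elements of type $0$ are its \emph{points}. A \emph{subcomplex} is a non-empty upward closed subset, and an \emph{embedding} is a type-preserving order isomorphism onto a subcomplex.
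\end{df}

A complex has a unique element $\top$ of type $1$, and it is the greatest element. Unions and intersections of subcomplexes are subcomplexes, and the intersection of two cells is a cell. For $x\ge t(b)$, let $b^x$ be the element of type $x$ above $b$. Define the \emph{distance} between two points by $d(p,q)=t(p\vee q)$, and define equivalence relations $E_x$ on the set of points by
\[
p\mathrel{E_x}q\quad\Longleftrightarrow\quad p^x=q^x\quad\Longleftrightarrow\quad d(p,q)\le x.
\]
Then $E_0$ is the identity relation, $E_1$ is the universal relation, and $E_x\cap E_y=E_{x\wedge y}$. Until Section~\ref{S:rep}, all complexes are finite.

A \emph{module} over a complex $B$ is a functor $V$ from the ordered set $B$ to finite-dimensional rational vector spaces. For a subcomplex $Z$, let $[Z]$ be the module that is $\mathbb Q$ on $Z$ and zero elsewhere, with identity maps inside $Z$. For subcomplexes $Y\seq Z$, let $[Z/Y]$ be the quotient $[Z]/[Y]$. The projective modules are the direct sums of modules $[\up b]$. A module supported on a subcomplex $Z$ has the same minimal projective resolution over $Z$ as over $B$, so its projective dimension $\pd$ does not depend on the ambient complex. For an exact sequence $0\to U\to V\to W\to0$, we shall use the standard inequalities
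\[
\pd V\le\max(\pd U,\pd W),\qquad \pd W\le\max(1+\pd U,\pd V).
\]

\begin{lm}\label{L:cells}
For all $a$ and $b$, we have $\pd[\up a\cup\up b]\le1$. If $a\le b$, then $\pd[\up a/\up b]\le1$.
\end{lm}

\begin{proof}
The first module is the quotient of $[\up a]\oplus[\up b]$ by a copy of $[\up(a\vee b)]$. The second is the quotient of $[\up a]$ by $[\up b]$.
\end{proof}

Call a complex $B$ \emph{tame} if $\pd[B]\le2$.

We also need the sunflower lemma of Erd\H{o}s and Rado \cite{ER}, in the following form. For all $m$ and $r$, every sufficiently long sequence of sets of size at most $m$ has $r$ terms whose pairwise intersections are all equal. The terms need not be distinct sets.

\section{Admissible subcomplexes}\label{S:adm}

The admissible subcomplexes will be obtained by repeatedly cutting a complex along cells. We begin with two weaker properties. The \emph{star} of an element $z$ of $B$ is the set $\st_B(z)=\bigcup_{c\le z}\up c$.

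\begin{df}
A subcomplex $X$ of $B$ is \emph{full} if it meets every cell of $B$ in a cell. It is \emph{convex} if it is full and, for every $z$ in $B\setminus X$, the set $X\cap\st_B(z)$ is included in a cell.
\end{df}

\begin{lm}\label{L:convex}
If $X$ is convex in $Y$, and $Y$ is convex in $B$, then $X$ is convex in $B$.
\end{lm}

\begin{proof}
Fullness is clear. Let $z$ lie outside $X$. If $z$ is not in $Y$, then even $Y\cap\st_B(z)$ is included in a cell. If $z$ is in $Y$ and $c\le z$, then $Y\cap\up c$ is a cell of $Y$ that contains $z$. Hence $Y\cap\st_B(z)=\st_Y(z)$, and the convexity of $X$ in $Y$ applies.
\end{proof}

\begin{df}
A \emph{necklace} of $B$ consists of five subcomplexes $P_0,\dots,P_4$ with union $B$, for which there are elements $z,a_0,\dots,a_4$ such that
\[
P_i\cap P_{i+1}=\up a_i\qquad\text{and}\qquad P_i\cap P_{i+2}=\up z
\]
for all $i$ modulo $5$. The $P_i$ are called \emph{beads} of $B$. A union of one, two, or three consecutive beads is an \emph{arc}. A subcomplex $A$ is \emph{admissible} in $B$, in symbols $A\adm B$, if there is a sequence $A=B_0\seq\dots\seq B_n=B$ in which each term is a bead of the next.
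\end{df}

In a necklace, $a_i\le z$ for every $i$, and any three beads with distinct indices intersect in $\up z$. Beads are allowed to coincide. In particular, if two subcomplexes $P$ and $P'$ have union $B$ and intersection $\up a$, then $P,P',\up a,\up a,\up a$ is a necklace. Taking $P'=B$ shows that every cell is admissible.

\begin{lm}[Necklace Lemma]\label{L:necklace}
Let $P_0,\dots,P_4$ be a necklace of $B$.
\begin{enumerate}
\item[(i)] Every arc is full, and every bead is convex.
\item[(ii)] If $X$ is full in $B$, then the sets $X\cap P_i$ form a necklace of $X$.
\item[(iii)] If $B$ is tame, then so is every arc.
\end{enumerate}
\end{lm}

\begin{proof}
Let $Q$ be an arc. If $P_j$ is not one of the beads that make up $Q$, then it is adjacent to at most one of them. Therefore
\begin{equation*}\tag{1}
P_j\cap Q\text{ is a cell.}
\end{equation*}
For $c$ in such a bead, $Q\cap\up c=(P_j\cap Q)\cap\up c$ is a cell. Thus $Q$ is full.

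An element $y$ outside $P_0$ is not in $\up z$, so it belongs to just one bead or to just two adjacent beads. Every bead that contains an element below $y$ also contains $y$. Hence $\st_B(y)$ is included in an arc that does not use $P_0$, and $P_0$ is convex by (1). This proves (i). Part (ii) is immediate from the definition of fullness.

For (iii), let $Q'$ be the union of the beads not used in $Q$. Then $Q\cap Q'$ is a union of two cells. Apply Lemma~\ref{L:cells} to the exact sequence
\[
0\to[Q\cap Q']\to[Q]\oplus[Q']\to[B]\to0.\qedhere
\]
\end{proof}

Induction along a sequence of beads, together with Lemma~\ref{L:convex}, gives the following corollary. It will often be used without mention.

\begin{cor}\label{C:adm}
Let $A\adm B$. Then $A$ is convex in $B$, and it is tame if $B$ is tame. If $X$ is full in $B$, then $A\cap X\adm X$. In particular, the admissible subcomplexes of $B$ are closed under intersection.
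\end{cor}

The union of two admissible subcomplexes need not even be full. It does have the following property, which is all that will be required.

\begin{lm}[Union Lemma]\label{L:union}
If $B$ is tame, and $A$ and $X$ are admissible in $B$, then $\pd[B/(A\cup X)]\le2$.
\end{lm}

\begin{proof}
We prove the lemma first when $X$ is a cell, and then in general. The two cases begin in the same way.

Let $A=B_0\seq\dots\seq B_n=B$ be a sequence of beads. The module $[B/(A\cup X)]$ has a filtration whose factors are the modules
\[
[B_{j+1}/(B_j\cup(X\cap B_{j+1}))].
\]
Here $B_{j+1}$ is tame, and $X\cap B_{j+1}$ is admissible in it, and is a cell if $X$ is a cell. We may therefore assume that $A$ is the bead $P_0$ of a necklace of $B$. Put $W=A\cup X$.

We claim that
\begin{equation*}\tag{1}
W\cap\up a_i\text{ is a cell for }i=1\text{ or for }i=3.
\end{equation*}
For both values of $i$, we have $A\cap\up a_i=\up z$. If $z$ is in $X$, then $W\cap\up a_i=X\cap\up a_i$, which is a cell. If $z$ is not in $X$, then by convexity $X\cap\st_B(z)$ is included in a cell, and hence in some bead $P_j$. Choose $i$ in $\{1,3\}$ so that $j$ is neither $i$ nor $i+1$. Since $a_i\le z$,
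\[
X\cap\up a_i\seq P_j\cap P_i\cap P_{i+1}=\up z.
\]
Thus $W\cap\up a_i=\up z$, and (1) is proved.

For this $i$, consider the arcs $Q=P_1\cup\dots\cup P_i$ and $Q'=P_{i+1}\cup\dots\cup P_4$. They intersect in $\up a_i$ and cover $B\setminus W$, so there is an exact sequence
\[
0\to[\up a_i/(W\cap\up a_i)]\to[Q/(W\cap Q)]\oplus[Q'/(W\cap Q')]\to[B/W]\to0.
\]
The first term has projective dimension at most $1$, by (1) and Lemma~\ref{L:cells}. The arcs meet $A$ in $\up a_0$ and $\up a_4$ respectively. It is therefore enough to show that
\begin{equation*}\tag{2}
\pd[Q/(\up a_0\cup(X\cap Q))]\le2,
\end{equation*}
since the argument for $Q'$ is the same.

The arc $Q$ is tame and full, by Lemma~\ref{L:necklace}. If $X$ is a cell, then so is $X\cap Q$, and (2) follows from Lemma~\ref{L:cells}. This proves the lemma whenever one of the two subcomplexes is a cell. In general $X\cap Q\adm Q$, so (2) is an instance of the case just proved.
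\end{proof}

\section{The predimension}\label{S:predim}

Choose an integer $s$ such that every sequence of $s$ sets of size at most $\ell$ has five terms with equal pairwise intersections, and put $N=3\ell s$. For $x$ in $L$, let $g(x)$ be $N$ raised to the length of the longest chain from $0$ to $x$. Thus $g(y)\ge Ng(x)$ whenever $y>x$. Define integers $w(x)$, by downward recursion, so that
\[
\sum_{y\ge x}w(y)=g(1)-g(x).
\]

\begin{df}
The \emph{predimension} of a complex $B$ is the integer
\[
\delta(B)=\sum_{b\in B}w(t(b)).
\]
\end{df}

For all elements $b$ and subcomplexes $A$ and $X$,
\[
\delta(\up b)=g(1)-g(t(b)),\qquad \delta(A\cup X)+\delta(A\cap X)=\delta(A)+\delta(X).
\]
The formula $\delta(V)=\sum_b w(t(b))\dim V(b)$ extends $\delta$ to modules, additively on exact sequences.

The next lemma is the only place where the rapid growth of $g$ is used.

\begin{lm}[Cutting Lemma]\label{L:cut}
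Let $Y$ be a subcomplex of $Z$ such that $\pd[Z/Y]\le2$ and $\delta(Z)>\delta(Y)$. Then $Y$ is included in a bead of $Z$ that is different from $Z$.
\end{lm}

\begin{proof}
The first step is to resolve $[Z/Y]$ by means of a graph. Let $V$ be the set of minimal elements of $Z$ that are not in $Y$, and let $*$ be a new vertex. For $b$ in $Z$, let $V_b$ consist of the members of $V$ below $b$, together with $*$ if $b$ is in $Y$. These sets are non-empty and increase with $b$.

Run through the elements $b$ of $Z$ in an order that extends the partial order. At stage $b$, take the graph on $V_b$ formed by the edges with labels strictly below $b$. Make it connected by adding as few new edges as possible, and label these edges $b$. Call the result $\Gamma_b$. It is connected, its edges are exactly those with labels at most $b$, and every edge labelled $b$ is a bridge of $\Gamma_b$. The graph $\Gamma=\Gamma_\top$ contains all the vertices and edges. Write $\lambda(\varepsilon)$ for the label of an edge $\varepsilon$.

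Orient the edges, and send each edge to the difference of its endpoints, reading $*$ as zero. Since every $\Gamma_b$ is connected, this gives an exact sequence
\begin{equation*}\tag{1}
0\to K\to\bigoplus_\varepsilon[\up\lambda(\varepsilon)]\to\bigoplus_{v\in V}[\up v]\to[Z/Y]\to0,
\end{equation*}
in which $K(b)$ is the cycle space of $\Gamma_b$. The module $K$ is projective, because $\pd[Z/Y]\le2$. Write $K=\bigoplus_j[\up b_j]$, where the $j$th summand is generated by an element $\gamma_j$ of the cycle space of $\Gamma_{b_j}$. The $\gamma_j$ span the cycle space of $\Gamma$.

Let $v_x$, $e_x$, and $r_x$ count, respectively, the members of $V$, the edges, and the indices $j$ for which the element, the label, or $b_j$ has type $x$. Evaluating (1) at $\top$ gives $\sum_x(v_x-e_x+r_x)=0$. Applying $\delta$ to (1) then gives
\begin{equation*}\tag{2}
0<\delta(Z)-\delta(Y)=\sum_x(e_x-v_x-r_x)g(x).
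\end{equation*}
Fix $x$ so that $e_xg(x)$ is as large as possible. Then $e_x>0$, and by (2),
\begin{equation*}\tag{3}
Ng(x)\sum_{y>x}r_y\le\sum_yr_yg(y)<\sum_ye_yg(y)\le\ell e_xg(x).
\end{equation*}

Contract all edges of $\Gamma$ whose labels are not of type $x$. The result is a connected graph $\Delta$ with $e_x$ edges, possibly with loops and multiple edges. Its cycle space is spanned by the images of the $\gamma_j$. If $t(b_j)\not\ge x$, then $\Gamma_{b_j}$ has no edge with a label of type $x$. If $t(b_j)=x$, then its edges of this kind are labelled $b_j$, and are bridges of $\Gamma_{b_j}$. In both cases the image of $\gamma_j$ is zero. By (3), the dimension $\rho$ of the cycle space of $\Delta$ satisfies
\begin{equation*}\tag{4}
3s\rho<e_x.
\end{equation*}

It remains to turn cuts of the graph into beads. For a non-empty set $U$ of vertices of $\Gamma$, put
\[
P(U)=\{b\in Z:V_b\cap U\ne\varnothing\}.
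\]
This is a subcomplex. It includes $Y$ if $*$ is in $U$, and it contains a member $v$ of $V$ only if $v$ is in $U$.

Suppose that $\Delta$ has a bridge $\varepsilon$. Then $\varepsilon$ is a bridge of $\Gamma$, say with sides $U_0$ and $U_1$, where $*$ is in $U_0$. An element $b$ belongs to both $P(U_0)$ and $P(U_1)$ just in case the connected graph $\Gamma_b$ contains $\varepsilon$. These two subcomplexes therefore have union $Z$ and intersection $\up\lambda(\varepsilon)$, and $P(U_0)$ is the required bead.

Suppose now that $\Delta$ has no bridge. Then $\rho\ge1$, and every vertex has degree at least $2$. Mark the image of $*$ and all vertices of degree at least $3$. The sum of the numbers $\deg(v)-2$ is $2\rho-2$, so at most $2\rho-1$ vertices are marked. They divide $\Delta$ into at most $3\rho-2$ paths, possibly closed, whose interior vertices are unmarked. One of these paths has more than $s$ edges, by (4). It contains five edges $\varepsilon_0,\dots,\varepsilon_4$, in this order, whose labels $a_0,\dots,a_4$ satisfy
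\begin{equation*}\tag{5}
\up a_i\cap\up a_j=\up z\qquad(i\ne j)
\end{equation*}
for a single element $z$.

For $1\le i\le4$, let $U_i$ be the set of vertices of $\Gamma$ whose images lie on the path between $\varepsilon_{i-1}$ and $\varepsilon_i$. Let $U_0$ be the set of remaining vertices, which contains $*$. These five sets are non-empty. The edge $\varepsilon_i$ joins $U_i$ to $U_{i+1}$, and no other edge joins two of the sets. Put $P_i=P(U_i)$. If $b\ge z$, then $\Gamma_b$ contains all five edges, so $b$ belongs to every $P_i$. Otherwise $\Gamma_b$ contains at most one of them, by (5). If it contains $\varepsilon_i$, that is, if $b\ge a_i$, then $b$ belongs to exactly $P_i$ and $P_{i+1}$. If it contains none, then $b$ belongs to exactly one $P_i$. Hence the $P_i$ form a necklace, and $Y\seq P_0\ne Z$.
\end{proof}

\begin{theorem}[Submodularity Theorem]\label{T:sub}
Let $B$ be tame, and let $A$ and $X$ be admissible in $B$. There is a subcomplex $Z\adm B$ that includes $A\cup X$ and satisfies
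\[
\delta(Z)\le\delta(A)+\delta(X)-\delta(A\cap X).
\]
\end{theorem}

\begin{proof}
Take a minimal admissible subcomplex $Z$ that includes $A\cup X$. It is tame, and $A$ and $X$ are admissible in it, by Corollary~\ref{C:adm}. Hence $\pd[Z/(A\cup X)]\le2$, by the Union Lemma. No proper bead of $Z$ includes $A\cup X$, so $\delta(Z)\le\delta(A\cup X)$, by the Cutting Lemma.
\end{proof}

\section{Closed subcomplexes and amalgams}\label{S:amalg}

\begin{df}\label{D:closed}
A subcomplex $A$ of a tame complex $B$ is \emph{closed}, in symbols $A\clo B$, if $A\adm B$ and $\delta(Z)>\delta(A)$ whenever $A\subsetneq Z\adm B$.
\end{df}

The restriction to admissible subcomplexes cannot be replaced by a different choice of the weights $w$. Suppose that $L$ is the subspace lattice of the Fano plane, that $w(1)=0$, and that all subcomplexes are admitted. If the closed subcomplexes of the complex $L$ are to be its cells, then two coatoms above an atom $a$ must have closure $\up a$. This forces $w(a)+w(c)\le0$ for each coatom $c$ above $a$. Summing gives $\delta(L\setminus\{0\})\le0$, so that the cell $\{1\}$ is not closed.

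With Theorem~\ref{T:sub} in hand, the usual properties of closed sets follow in the usual way.

\begin{lm}[Closure Lemma]\label{L:closure}
Let $B$ be tame, $A\clo B$, and $X\adm B$.
\begin{enumerate}
\item[(i)] If $X\not\seq A$, then $\delta(X)>\delta(A\cap X)$.
\item[(ii)] $A\cap X\clo X$.
\item[(iii)] If $A'\clo A$, then $A'\clo B$.
\item[(iv)] Every subset $S$ of $B$ is included in a least closed subcomplex $\cl(S)$. If $S\seq X$, then $\delta(\cl(S))\le\delta(X)$.
\end{enumerate}
\end{lm}

\begin{proof}
In (i), the subcomplex $Z$ of Theorem~\ref{T:sub} properly includes $A$, so $\delta(A)<\delta(Z)$, and the inequality follows. Part (ii) follows by applying (i) to the admissible subcomplexes of $X$ that properly include $A\cap X$.

For (iii), let $A'\subsetneq Z\adm B$. Then $\delta(Z)\ge\delta(Z\cap A)\ge\delta(A')$, and at least one of the inequalities is strict.

By (ii) and (iii), intersections of closed subcomplexes are closed, so $\cl(S)$ exists. Among the admissible subcomplexes that include $S$ and have the least possible predimension, choose a maximal one, $Z$. It is closed. Hence $\cl(S)\seq Z$, and $\delta(\cl(S))\le\delta(Z)\le\delta(X)$.
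\end{proof}

\begin{df}
Let $\CC$ be the class of finite tame complexes $B$ in which every cell is closed and
\[
|X|\le\ell\cdot2^{\delta(X)}\qquad\text{for every }X\adm B.
\]
\end{df}

A complex that consists of a single cell belongs to $\CC$, because its admissible subcomplexes are cells and $g$ is strictly increasing. Closed subcomplexes of members of $\CC$ belong to $\CC$. Put $\kappa(n)=\ell\cdot2^{ng(1)}$.

\begin{cor}\label{C:bound}
Let $B$ be in $\CC$. Then $\delta(X)\ge0$ for every $X\adm B$, and
\[
\delta(\cl(A\cup A'))\le\delta(A)+\delta(A')
\]
for all closed subcomplexes $A$ and $A'$. The closure of a set of $n$ elements has at most $\kappa(n)$ elements.
\end{cor}

\begin{proof}
The first assertion holds because $\{\top\}$ is closed and has predimension zero. The second follows from the first, Theorem~\ref{T:sub}, and Lemma~\ref{L:closure}(iv). Since each cell is closed, the closure of $n$ elements has predimension at most $ng(1)$.
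\end{proof}

Suppose that $B_1$ and $B_2$ are in $\CC$, and that their intersection $A$ is a common closed subcomplex. Their \emph{amalgam} over $A$ is the set $B_1\cup B_2$, with the union of the two orders and the union of the two type maps.

\begin{lm}[Amalgamation Lemma]\label{L:amalg}
The amalgam $B$ belongs to $\CC$, and $B_1$ and $B_2$ are closed in it. More generally, if $A\seq A_i\clo B_i$ for $i=1,2$, then $A_1\cup A_2\clo B$.
\end{lm}

\begin{proof}
The union of the orders is an order in which both $B_i$ are upward closed, because $A$ is upward closed in each. For $b_1$ in $B_1$ and $b_2$ in $B_2$, the set $\up b_1\cap\up b_2=(\up b_1\cap A)\cap\up b_2$ is an intersection of two cells of $B_2$. Thus $B$ is a complex. It is tame because of the exact sequence
\[
0\to[B_1]\to[B]\to[B_2/A]\to0
\]
and the Union Lemma (with $X=A$).

Take a sequence of beads from $A$ to $B_2$, and adjoin $B_1$ to each term. This does not change the intersections of a term with the other beads of its necklace. Hence $B_1\adm B$, and similarly $B_2\adm B$. If $B_1\subsetneq Z\adm B$, then $A\subsetneq Z\cap B_2\adm B_2$, so
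\[
\delta(Z)-\delta(B_1)=\delta(Z\cap B_2)-\delta(A)>0.
\]
Thus $B_1$ and $B_2$ are closed in $B$, and consequently so is every cell.

Let $X\adm B$. If $X$ is included in some $B_i$, then it satisfies the bound on its size. Otherwise $\delta(X\cap B_i)\le\delta(X)-1$ for both $i$, by Lemma~\ref{L:closure}(i), and
\[
|X|\le|X\cap B_1|+|X\cap B_2|\le2\ell\cdot2^{\delta(X)-1}.
\]
So $B$ is in $\CC$.

For the last assertion, $A_1\cup B_2$ is an amalgam over $A$, and $B$ is the amalgam of $B_1$ and $A_1\cup B_2$ over $A_1$. Therefore $A_1\cup B_2\clo B$. The same argument gives $A_1\cup A_2\clo A_1\cup B_2$.
\end{proof}

The next lemma says that the two ends of a long sequence of amalgams are related only through their common part.

\begin{lm}[Chain Lemma]\label{L:chain}
Let $B_1,\dots,B_n$ be in $\CC$, with $D_{i-1},D_i\clo B_i$ for each $i$. Let $B$ be obtained by successively amalgamating $B_{i+1}$ with $B_1\cup\dots\cup B_i$ over $D_i$. Suppose that $D_{i-1}\cap D_i=D$ for every $i$, and that
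\[
n>2(\delta(D_0)+\delta(D_n)).
\]
Then $D_0\cap D_n=D$ and $D_0\cup D_n\clo B$.
\end{lm}

\begin{proof}
By the Amalgamation Lemma, $B$ is in $\CC$, and every union of consecutive $B_i$ is closed in $B$. Put $F=\cl(D_0\cup D_n)$. Then $\delta(F)<n/2$, by Corollary~\ref{C:bound}, while
\[
\delta(F)=\delta(F\cap D_0)+\sum_{i=1}^n\bigl(\delta(F\cap B_i)-\delta(F\cap D_{i-1})\bigr).
\]
All the terms on the right are non-negative integers, and the $i$th difference vanishes only if $F\cap B_i\seq D_{i-1}$, by Lemma~\ref{L:closure}(i). This inclusion therefore holds for more than half of the indices. By symmetry, so does the inclusion $F\cap B_i\seq D_i$. For an index $i$ that satisfies both, $F\cap B_i=D$.

The closed subcomplexes
\[
F'=F\cap(B_1\cup\dots\cup B_i)\qquad\text{and}\qquad F''=F\cap(B_i\cup\dots\cup B_n)
\]
intersect in $F\cap B_i=D$, so $F$ is their amalgam over $D$. Since $D\seq D_0\clo F'$ and $D\seq D_n\clo F''$, we have $D_0\cap D_n=D$, and $D_0\cup D_n\clo F\clo B$ by the Amalgamation Lemma.
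\end{proof}

\section{The representation theorem}\label{S:rep}

We now form the Fra\"\i ss\'e limit of $\CC$. If a complex $M$ is the union of a sequence $M_0\clo M_1\clo\cdots$ of members of $\CC$, call a finite subcomplex \emph{closed} in $M$ if it is closed in some $M_n$. It is then closed in every finite closed subcomplex that includes it. An embedding into $M$ is \emph{closed} if its image is closed.

\begin{lm}[Limit Lemma]\label{L:limit}
There is a countable complex $M$ of this form with the following properties.
\begin{enumerate}
\item[(i)] If $A\clo B$ and $B$ is in $\CC$, then every closed embedding of $A$ extends to a closed embedding of $B$. In particular, every member of $\CC$ has a closed embedding.
\item[(ii)] Every isomorphism between closed subcomplexes of $M$ extends to an automorphism.
\item[(iii)] The automorphism group of $M$ is oligomorphic.
\item[(iv)] Let $D\clo D'$, with $D'$ in $\CC$. Let $u$ be a closed embedding of $D$, and let $A_1$ and $A_2$ be closed subcomplexes of $M$ that include $u(D)$. Then $u$ extends to a closed embedding $u'$ of $D'$ such that $A_i\cap u'(D')=u(D)$ and $A_i\cup u'(D')$ is closed, for $i=1,2$.
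\end{enumerate}
\end{lm}

\begin{proof}
Start with $M_0=\{\top\}$. Each $M_n$ gives rise to countably many instances of (i), up to isomorphism, and any one instance can be satisfied at a later stage by forming an amalgam. Enumerate the instances so that each is eventually treated. This gives (i), and (ii) follows by a back-and-forth argument.

By (ii), the orbit of an $n$-tuple is determined by the isomorphism type of its closure with the entries of the tuple named. The closure has at most $\kappa(n)$ elements, and this gives (iii).

For (iv), amalgamate $A=\cl(A_1\cup A_2)$ with a copy of $D'$ over $u(D)$. Embed the amalgam into $M$ over $A$, by (i), and use the last assertion of the Amalgamation Lemma.
\end{proof}

Fix this complex $M$. Let $G$ be its automorphism group, and $\Omega$ its set of points.

\begin{theorem}[Representation Theorem]\label{T:main}
The group $G$ is transitive and oligomorphic on $\Omega$, and $x\mapsto E_x$ is an isomorphism from $L$ onto the lattice of all $G$-invariant equivalence relations on $\Omega$. Consequently, the structure $(\Omega,E_x)_{x\in L}$ is $\omega$-categorical, and its equivalence relations that are definable without parameters are exactly the $E_x$. If $x<y$, then every class of $E_y$ includes infinitely many classes of $E_x$.
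\end{theorem}

\begin{proof}
The cells of any two points are closed and isomorphic, so $G$ is transitive. It is oligomorphic by the Limit Lemma.

Call a pair of points $(p,q)$ \emph{free} if $\up p\cup\up q$ is closed. Free pairs of every distance $x$ exist: amalgamate two copies of the complex $L$ over $\up x$. For a given $x$ they form a single orbit, by Lemma~\ref{L:limit}(ii). Since every distance occurs, $E_x\seq E_y$ if and only if $x\le y$.

Let $E$ be an invariant equivalence relation. The main step is to show that
\begin{equation*}\tag{1}
\text{if }p\mathrel Eq\text{ and }d(p,q)=x,\text{ then }E_x\seq E.
\end{equation*}
Take $n>4g(1)$ copies $B_1,\dots,B_n$ of $\cl(\{p,q\})$. Amalgamate them successively, identifying the cell of the copy of $q$ in $B_i$ with the cell of the copy of $p$ in $B_{i+1}$. Regard the result as a closed subcomplex of $M$, and let $p_{i-1}$ and $p_i$ be the copies of $p$ and $q$ in $B_i$. Each pair $(p_{i-1},p_i)$ is in the orbit of $(p,q)$, so $p_0\mathrel Ep_n$. All the $p_i$ lie below one element $a$ of type $x$, and $\up p_{i-1}\cap\up p_i=\up a$. By the Chain Lemma, $(p_0,p_n)$ is a free pair of distance $x$. Hence $E$ contains all free pairs of distance $x$.

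Now let $r\mathrel{E_x}r'$. Apply Lemma~\ref{L:limit}(iv) with $D=\up r^x$, with $D'$ a copy of $L$, and with $A_1=\up r$ and $A_2=\up r'$. It gives a point that forms a free pair of distance $x$ with both $r$ and $r'$. Thus $r\mathrel Er'$, and (1) is proved.

Next we show that
\begin{equation*}\tag{2}
\text{if }E_x\seq E\text{ and }E_y\seq E,\text{ then }E_{x\vee y}\seq E.
\end{equation*}
To the cell of a point $q$, attach the cell of a point $p$ by amalgamation over $\up q^x$, and then the cell of a point $r$ by amalgamation over $\up q^y$. Embed the result into $M$. Then $p\mathrel Eq\mathrel Er$, and
\[
\up p\cap\up r=\up q^x\cap\up q^y=\up q^{x\vee y}.
\]
So $d(p,r)=x\vee y$, and (1) gives (2).

By (2), there is a largest $z$ with $E_z\seq E$. By (1), every pair in $E$ has distance at most $z$. Therefore $E=E_z$.

Amalgamating $n$ copies of $L$ over $\up y$ produces $n$ points at mutual distance $y$. Together with transitivity, this proves the last assertion of the theorem, and shows that $\Omega$ is infinite. Finally, $G$ acts by automorphisms on $(\Omega,E_x)_{x\in L}$. This structure is therefore $\omega$-categorical, by the theorem of Ryll-Nardzewski, and its definable relations are $G$-invariant.
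\end{proof}

Invariant equivalence relations of a transitive action correspond to subgroups above a point stabilizer. This gives the following form of the theorem.

\begin{cor}
Every finite lattice is isomorphic to the lattice of all subgroups that include a point stabilizer in a transitive oligomorphic permutation group.
\end{cor}

The $G$-invariant binary relations on $\Omega$ are finite in number. They are closed under the Boolean operations, composition, and converse, and the identity relation is an atom among them. This proves the next corollary.

\begin{cor}\label{C:ra}
Every finite lattice is isomorphic to the lattice of reflexive equivalence elements of a finite, integral, representable relation algebra.
\end{cor}

\section{Representations on finite sets}\label{S:finite}

Fix $k\ge3$. A \emph{positive $k$-formula} is a formula that is built from the atomic formulas $E_x(u,v)$ by conjunction, disjunction, and existential quantification, and that contains at most $k$ distinct variables. Variables may be reused, and equality is available as $E_0$. We shall glue copies of one closed subcomplex of $M$ into a finite complex on which these formulas behave as they do on $M$. Call a complex \emph{pointed} if each of its elements lies above one of its points.

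\begin{lm}\label{L:pattern}
There are a closed subcomplex $P$ of $M$ and a finite set $\Sigma$ of isomorphisms between closed pointed subcomplexes of $P$ with the following properties.
\begin{enumerate}
\item[(i)] Every set of at most $k$ points of $P$ is included in the domain of a member of $\Sigma$.
\item[(ii)] For every $\sigma$ in $\Sigma$, each orbit on $\Omega$ of the pointwise stabilizer of $\ran\sigma$ in $G$ meets $P$.
\end{enumerate}
\end{lm}

\begin{proof}
For $A$ in $\CC$, form $A^+$ by attaching, for each $a$ in $A$, the cell of a point $p_a$ by amalgamation over $\up a$. (If $a$ is a point, then $p_a=a$.) The complex $A^+$ is pointed and belongs to $\CC$, and its points are the $p_a$. If $A\clo B$, then $A^+\clo B\cup A^+\clo B^+$, by the Amalgamation Lemma.

There are finitely many isomorphism types of members $A$ of $\CC$ with $|A|\le\kappa(k)$. For each type, choose a closed copy of $A^+$ in $M$, together with representatives for the finitely many orbits on $\Omega$ of its pointwise stabilizer. Let $B$ be the closure of all the chosen elements, and let $P$ be $B^+$, embedded over $B$ as a closed subcomplex of $M$. For each $A\clo B$ with $|A|\le\kappa(k)$, put into $\Sigma$ an isomorphism from $A^+$ onto its chosen copy. Then (ii) holds by construction. For (i), the points $p_{a_1},\dots,p_{a_k}$ belong to $A^+$ for $A=\cl(\{a_1,\dots,a_k\})$.
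\end{proof}

The gluing is governed by a covering of graphs. Let $I$ be a finite connected graph, with loops and multiple edges allowed, and let $J\to I$ be a covering. For a set $\alpha$ of edges of $I$ and a vertex $j$ of $J$, let $[j]_\alpha$ be the set of vertices that can be reached from $j$ along edges lying over $\alpha$. Such sets are called \emph{cosets}. A \emph{coset cycle} of length $r\ge2$ is a family $(j_i,\alpha_i)$, indexed modulo $r$, such that for every $i$,
\[
j_{i+1}\in[j_i]_{\alpha_i}\qquad\text{and}\qquad
[j_i]_{\alpha_{i-1}\cap\alpha_i}\cap[j_{i+1}]_{\alpha_i\cap\alpha_{i+1}}=\varnothing.
\]

\begin{theorem}[Otto {\cite[Sections 8 and 9]{Ot}}]\label{T:otto}
For every $I$ and every $n$, there is a finite connected covering $J\to I$ with no coset cycle of length at most $n$.
\end{theorem}

In \cite{Ot} this is stated as the existence of a finite $n$-acyclic groupoid over $I$. The graph $J$ is a component of the Cayley graph of that groupoid. The construction in the next lemma adapts Otto's use of such groupoids for coverings of hypergraphs.

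\begin{lm}[Gluing Lemma]\label{L:glue}
For every $n\ge3$, there are a finite complex $X$ and a family of embeddings of $P$ into $X$, called \emph{charts}, whose images, called \emph{patches}, cover $X$ and satisfy the following conditions.
\begin{enumerate}
\item[(i)] The intersection of two patches is closed in each of them.
\item[(ii)] For each chart $\varphi$ and each $\sigma$ in $\Sigma$, there is a chart $\psi$ such that $\psi\sigma$ agrees with $\varphi$ on $\dom\sigma$.
\item[(iii)] Any two points below an element $b$ are joined by a sequence of points below $b$ in which consecutive terms lie in a common patch.
\item[(iv)] Call two elements \emph{adjacent} if they lie in a common patch. Every set of pairwise adjacent elements lies in a patch, and the adjacency graph on any set of at most $n$ elements is chordal.
\end{enumerate}
\end{lm}

\begin{proof}
Extend each $\sigma$ in $\Sigma$ to a permutation $\bar\sigma$ of the set $P$. The vertices of $I$ are the members $\gamma$ of the group generated by these permutations. For each $\gamma$ and $\sigma$ there is an edge from $\gamma$ to $\gamma\bar\sigma^{-1}$, and we say that it \emph{carries} the elements of $\gamma(\dom\sigma)$. Let $\alpha(c)$ be the set of edges that carry $c$. Every edge carries $\top$.

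Take $J$ from Theorem~\ref{T:otto}, and let $\gamma_j$ be the vertex of $I$ under $j$. Let $X$ be the set of pairs $(c,[j]_{\alpha(c)})$, for $c$ in $P$ and $j$ in $J$. Define injections $\varphi_j\colon P\to X$ by
\[
\varphi_j(u)=(c,[j]_{\alpha(c)}),\qquad\text{where }c=\gamma_j(u).
\]
Thus $(c,K)$ belongs to $\varphi_j(P)$ just in case $j$ is in $K$. If an edge from $j$ to $j'$ lies over the edge determined by $\gamma_j$ and $\sigma$, then $\varphi_{j'}\sigma$ agrees with $\varphi_j$ on $\dom\sigma$. This gives (ii).

The absence of coset cycles of length two implies that
\begin{equation*}\tag{1}
[j]_\alpha\cap[j]_\beta=[j]_{\alpha\cap\beta}.
\end{equation*}
Given $j$ and $j'$, let $T$ be the set of elements $c$ such that $j'$ is in $[j]_{\alpha(c)}$. It contains $\top$. By (1), there is a walk from $j$ to $j'$ whose edges all carry the whole of $T$. Let $f$ be the corresponding composite of partial maps $\sigma^{\pm1}$. An element $u$ is in $\dom f$ just in case every edge of the walk carries $\gamma_j(u)$, and this holds just in case $\gamma_j(u)$ is in $T$. Hence $\varphi_{j'}^{-1}\varphi_j=f$ as partial maps.

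By the Closure Lemma, $f$ is an isomorphism between closed subcomplexes of $P$. The orders and types transported by the charts therefore agree on overlaps, and make each patch upward closed. If $b$ and $b'$ lie in patches $Q$ and $Q'$, then $\up b\cap Q'$ is a cell, since $Q\cap Q'$ is full in $Q$. So $\up b\cap\up b'$ is a cell. Thus $X$ is a complex, and (i) holds.

For (iii), let the two points lie in $\varphi_j(P)$ and $\varphi_{j'}(P)$, and write $b=(c,K)$. Then $j$ and $j'$ are joined by a walk whose edges carry $c$. The two patches at the ends of each edge share a pointed subcomplex that contains $b$, and so they share a point below $b$.

For (iv), three cosets that meet pairwise have a common vertex; otherwise, vertices chosen in the pairwise intersections would form a coset cycle of length three. A non-empty intersection of cosets is a coset, by (1). By induction, any finite family of cosets that meet pairwise has a common vertex. This is the first assertion. If the elements $(c_i,K_i)$ formed a chordless cycle of length $r$, with $4\le r\le n$, then vertices $j_i$ in $K_{i-1}\cap K_i$ would give a coset cycle $(j_i,\alpha(c_i))$, because $K_{i-1}$ and $K_{i+1}$ are disjoint.
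\end{proof}

A map $f$ from a subset $S$ of $X$ to $M$ is a \emph{realization} if, for every patch $Q$, the restriction of $f$ to $S\cap Q$ extends to a closed embedding of $Q$. If a map on a subset of $Q\cap Q'$ extends to a closed embedding of the patch $Q$, then it also extends to one of the patch $Q'$, by Lemmas~\ref{L:glue}(i) and~\ref{L:limit}(i). It is therefore enough to check the condition for one patch over each maximal clique of $S$.

Recall that the maximal cliques of a finite chordal graph can be arranged as the nodes of a tree in such a way that the cliques containing any given vertex form a subtree \cite{Ga}. Such a tree is called a \emph{clique tree}. Put $m=\max(k,2\ell)$.

\begin{lm}[Realization Lemma]\label{L:real}
There is a number $n_0\ge m$, depending only on $P$ and $m$, such that the following hold for every $n$ and every complex $X$ as in the Gluing Lemma.
\begin{enumerate}
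\item[(i)] Every set of at most $n$ elements has an injective realization.
\item[(ii)] Let $f_0$ map a set $S_0$ of at most $m$ elements into $M$. If $f_0$ extends to a realization of every superset of $S_0$ of size at most $n_0$, then it extends to a realization of every superset of size at most $n$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $|S|\le n$, and take a clique tree for $S$. For each node $\tau$, choose a patch $Q_\tau$ that includes the corresponding clique $S_\tau$. Amalgamate copies $F_\tau$ of these patches along the tree, over $Q_\tau\cap Q_{\tau'}$ for each edge $\tau\tau'$. The result is a member $F$ of $\CC$ in which every $F_\tau$ is closed, together with a natural map $\pi\colon F\to X$. The copies of an element of $S$ are all identified in $F$, since its cliques form a subtree. Distinct elements have distinct copies. We may thus regard $S$ as a subset of $F$, and any closed embedding of $F$ restricts to an injective realization of $S$. This proves (i).

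For (ii), suppose that $S$ is a smallest superset of $S_0$ to which $f_0$ does not extend, and that $|S|\le n$. It suffices to bound $|S|$ in terms of $P$ and $m$. Keep the preceding notation. Each clique has at most $|P|$ elements, so it is enough to bound the size of the tree, and we may assume that it has more than one node.

The clique $S_\tau$ at a leaf has an element $b$ that lies in no other maximal clique. If $b$ were not in $S_0$, then $f_0$ would extend to a realization of $S\setminus\{b\}$, and a closed embedding of $Q_\tau$ would extend it further to $b$. Hence the tree has at most $m$ leaves. For each element of $S_0$, mark one node whose clique contains it. It remains to bound the length of a path of unmarked nodes of degree two.

Choose an integer $\nu$ larger than $2|P|$ and larger than $4\delta(A)$ for every $A\clo P$. To each edge $\tau\tau'$ of the path, associate the closed subcomplex $F_\tau\cap F_{\tau'}$, which has at most $|P|$ elements. If the path is sufficiently long, the sunflower lemma gives $2\nu+1$ edges whose subcomplexes $D_0,\dots,D_{2\nu}$, listed in their order along the path, have a single pairwise intersection $D$. We show that this is impossible.

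Call the nodes between the first and last chosen edges \emph{inner}, and all other nodes \emph{outer}. Let $S'$ be the union of $\pi(D)$ and the outer cliques. It includes $S_0$. Each successive inner clique contributes a new element, so the inner cliques contain at least $2\nu$ elements. Those that also belong to an outer clique lie in $D_0\cup D_{2\nu}$. Therefore
\[
|S'|\le|S|-2\nu+3|P|<|S|,
\]
and $f_0$ extends to a realization $f$ of $S'$.

At the outer end of the first chosen edge, extend $f$ to a closed embedding of the patch, and let $u$ be the induced closed embedding of $D_0$. Define $u'$ on $D_{2\nu}$ in the same way. Both agree with $f\pi$ on $D$, because $\pi(D)\seq S'$. By Lemma~\ref{L:limit}(iv), there is a closed embedding $u''$ of $D_\nu$ such that
\[
u\cup u''\qquad\text{and}\qquad u''\cup u'
\]
are closed embeddings of $D_0\cup D_\nu$ and $D_\nu\cup D_{2\nu}$ respectively.

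Let $B_i$ be the union of the $F_\tau$ between the edges belonging to $D_{i-1}$ and $D_i$. By the Chain Lemma,
\[
D_0\cup D_\nu\clo B_1\cup\dots\cup B_\nu,\qquad
D_\nu\cup D_{2\nu}\clo B_{\nu+1}\cup\dots\cup B_{2\nu}.
\]
The two embeddings therefore extend to closed embeddings of these two unions, and the extensions agree on the intersection $D_\nu$. Use them on the inner cliques, and use $f$ on the outer cliques. An element that occurs in cliques of both kinds occurs at both ends of the first or the last chosen edge, and there the definitions agree. We have obtained a realization of $S$ that extends $f_0$, a contradiction.
\end{proof}

The proof of the final theorem amounts to two strategies in the existential pebble game of Kolaitis and Vardi \cite{KV}, one from $X$ to $M$ and one in the opposite direction.

\begin{theorem}[Finite Representation Theorem]\label{T:finite}
For every finite lattice $L$ and every $k$, there is an embedding $x\mapsto E_x$ of $L$ into the lattice of equivalence relations on a finite set, preserving $0$ and $1$, such that every equivalence relation on that set which is defined by a positive $k$-formula is one of the $E_x$.
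\end{theorem}

\begin{proof}
We may assume that $k\ge3$. Let $\mu$ be the number of orbits of $G$ on $M^m$, and take $X$ from the Gluing Lemma with $n=(\mu+1)n_0$. The finite set is the set of points of $X$. In both $X$ and $M$, formulas are interpreted on the set of points.

Call a map from at most $m$ elements of $X$ into $M$ \emph{good} if it extends to a realization of every superset of its domain of size at most $n$. By Lemma~\ref{L:real}(ii), a map that is not good has an \emph{obstruction}, that is, a superset of size at most $n_0$ to which it does not extend. The same obstruction serves for all translates of the map by $G$. Since $n_0+m\le n$, restrictions of good maps are good.

The maps with a given domain $S_0$ fall into at most $\mu$ orbits. Adjoin to $S_0$ one obstruction for each orbit of maps that are not good. The resulting set has at most $n$ elements, and each of its realizations restricts to a good map on $S_0$. This has two consequences.
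\begin{enumerate}
\item[(1)] Every set of at most $m$ elements is the domain of an injective good map, by Lemma~\ref{L:real}(i).
\item[(2)] A good map on fewer than $m$ elements extends to a good map on any one further element.
\end{enumerate}
A good map $f$ sends points to points and preserves each $E_x$. Indeed, if $p^x=q^x=b$, extend its restriction to $\{p,q\}$ to a realization of $\{p,q,b\}$. Every cell lies in a patch, so the image of $b$ equals both $f(p)^x$ and $f(q)^x$. Induction on a positive $k$-formula $\chi$, using restriction and (2) at the quantifiers, now shows that
\begin{equation*}\tag{3}
X\models\chi(\bar p)\quad\text{implies}\quad M\models\chi(f(\bar p))\qquad\text{whenever $f$ is good.}
\end{equation*}

For the opposite direction, say that a tuple $\bar p$ of points of $X$ \emph{matches} a tuple $\bar q$ in $\Omega$ if a closed embedding of some patch takes $\bar p$ to $\bar q$. We claim the following.
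\begin{enumerate}
\item[(4)] If $\bar p$ matches $\bar q$, and these tuples have length at most $k$, then for every $q'$ in $\Omega$ there is a point $p'$ such that $(\bar p,p')$ matches $(\bar q,q')$.
\end{enumerate}
By Lemmas~\ref{L:pattern}(i) and~\ref{L:glue}(ii), we can write $\bar p=\psi(\bar v)$, where $\psi$ is a chart and $\bar v$ lies in the range of some $\sigma$ in $\Sigma$. The map from $\bar p$ to $\bar q$ extends to a closed embedding of $\psi(P)$, by the remark following the definition of a realization. Hence some $\gamma$ in $G$ takes $\bar v$ to $\bar q$. By Lemma~\ref{L:pattern}(ii), it can be chosen so that $v'=\gamma^{-1}(q')$ is in $P$. The closed embedding $\gamma\psi^{-1}$ proves (4), with $p'=\psi(v')$.

Matching tuples have the same distances, so induction with (4) gives
\begin{equation*}\tag{5}
M\models\chi(\bar q)\quad\text{implies}\quad X\models\chi(\bar p)\qquad\text{whenever $\bar p$ matches $\bar q$.}
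\end{equation*}

Suppose now that a positive $k$-formula defines an equivalence relation $\Theta$ on the points of $X$. On $\Omega$ it defines an invariant relation $R$. The equivalence relation generated by $R$ is $E_z$ for some $z$, by Theorem~\ref{T:main}. We show that $\Theta=E_z$ in $X$.

Let $(p,p')$ be in $\Theta$. By (1), there is an injective good map $f$ on $\up p\cup\up p'$. It maps each of the two cells isomorphically onto a cell, so $d(f(p),f(p'))=d(p,p')$. The pair $(f(p),f(p'))$ is in $R$, by (3). Hence $d(p,p')\le z$.

Conversely, let $d(p,p')\le z$. By Lemma~\ref{L:glue}(iii) and the transitivity of $\Theta$, we may assume that $p$ and $p'$ lie in a common patch. Then $(p,p')$ matches a pair $(q,q')$ in $E_z$. Choose a sequence $q=q_0,\dots,q_r=q'$ in which consecutive terms are related by $R$ or by its converse. Put $p_0=p$, and use (4) repeatedly to find points $p_{i+1}$ such that
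\[
(p_i,p',p_{i+1})\quad\text{matches}\quad(q_i,q',q_{i+1}).
\]
Each pair $(p_i,p_{i+1})$ is in $\Theta$, by (5) and symmetry. Since $(p_r,p')$ matches $(q',q')$, we have $p_r=p'$. Thus $(p,p')$ is in $\Theta$.

It remains to see that $x\mapsto E_x$ is a lattice embedding. It preserves meets, $0$, and $1$, because $X$ is a complex. Every distance occurs in $X$, by (4), so $E_x\seq E_y$ if and only if $x\le y$. On a finite set, the join of $E_x$ and $E_y$ is a finite composition of these two relations, and so it is defined by a positive $3$-formula. It is therefore one of the $E_z$, and it can only be $E_{x\vee y}$.
\end{proof}

The case $k=3$ gives the statement about relation algebras that was promised in the introduction.

\begin{cor}
Every finite lattice is isomorphic to a lattice of equivalence relations on a finite set from which no other equivalence relation can be generated by union, intersection, composition, and converse.
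\end{cor}

\end{document}
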